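\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,cmll}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{op}{Open Problem}

\newcommand{\ovl}{\overline}
\newcommand{\T}{\mathsf{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\IK}{\mathtt{IK}_\omega}
\newcommand{\K}{\mathtt{K}}
\newcommand{\ns}{\mathbin{\#}}
\newcommand{\der}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\|#1\|}

\title[The exact range of cut-elimination]{Multiplicative quantifiers, na\"ive truth, and the exact range of cut-elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cut can be eliminated from Zardini's logic of multiplicative quantifiers (Nicolai, Piazza and Tesi), but the logic becomes inconsistent when na\"ive truth rules are added. We locate the boundary between these two facts. An assignment of sentences to names determines a signed reference graph, and we isolate a well-foundedness condition on its vertices, which we call tameness. We first prove that cuts on tame sentences can be eliminated in the presence of all truth rules and all initial sequents. This yields three conservative theories of self-referential truth with multiplicative quantifiers. We then prove that the condition is exact, for finite and infinite graphs alike: if a vertex is not tame, the graph has a realization in which cuts on that single truth ascription, together with truth-free cuts, refute a consistent truth-free theory.
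\end{abstract}

\maketitle

\section{Introduction}

Giving up contraction is one of the oldest responses to the paradoxes \cite{fitch}. Affine logic with na\"ive comprehension, or with na\"ive truth, enjoys cut-elimination \cite{grishin,cantini}, as long as its quantifiers are additive. Zardini \cite{zardini} proposed to use \emph{multiplicative} quantifiers instead, reading $\forall xA$ as the infinite tensor of the instances of $A$. His theory of truth turned out to be inconsistent \cite{fo,petersen}; see also \cite{dr,fjellstad}. Nicolai, Piazza and Tesi \cite{npt} explained the failure by showing that vacuous multiplicative quantifiers simulate the exponentials of linear logic. Their main theorem is that an infinitary cut rule can be eliminated from $\IK$, the \emph{truth-free} part of Zardini's system. Tesi \cite{tesi} later obtained syntactic cut-elimination for classical and intuitionistic logic with infinite sequents.

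We thus have cut-elimination for truth without multiplicative quantifiers, and for multiplicative quantifiers without truth. The first problem in the concluding section of \cite{npt} asks for a truth predicate that can be consistently added to $\IK$. We determine exactly which patterns of reference can be added while keeping cut-elimination.

Draw an edge from a name $v$ to a name $w$ when the sentence named by $v$ ascribes truth to $w$. Give the edge the sign of the ascription, and \emph{mark} it if the ascription lies under a multiplicative quantifier. Write $v\gg w$ if some marked edge into $w$ can be reached from $v$ both by a positive and by a negative walk. Call $v$ \emph{tame} if there is no infinite sequence $v\gg v_1\gg v_2\gg\cdots$. Our results are the following.
\begin{itemize}
\item Cuts on tame sentences can be eliminated, whatever else occurs in the derivation (Theorem \ref{thm:main}). The theorem of \cite{npt} is the case in which there are no names. Tame sentences include the Liar, Curry's sentence, grounded sentences, positive self-reference through any quantifiers, and transfinite iterations of these.
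\item Restricting any one of cut, the truth rules, or the initial sequents to tame sentences gives a conservative theory of truth with cut-elimination (Theorem \ref{thm:three}). This answers the question of \cite{npt}.
\item Tameness is necessary. In any graph, a vertex $v$ is tame if and only if cut on $\T v$ is admissible in every realization of the graph. All vertices are tame if and only if every realization is conservative (Theorem \ref{thm:exact}).
\end{itemize}

The positive half combines two ideas familiar from finitary logics. Schroeder-Heister \cite{sh92} showed that definitions preserve cut-elimination if the logic lacks contraction, or if the definitions lack implication. Positivity also governs normalization for recursive types \cite{mendler}, and it is iterated along the ordinals in stratified logics of definitions \cite{tiu,guermond}. We show that the two kinds of recursion can be alternated transfinitely over infinite sequents. For the first kind we extend the measure on proofs of \cite[\S2]{npt}. For the second we use Girard's phase semantics \cite{girard} in the manner of Okada \cite{okada}; see \cite{sgs} for a recent application to fixed points.

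The negative half needs a new construction. Asking which reference graphs support a paradox is the approach of \cite{rrm,bs}, where the logic is classical. There the conjectured classification of infinite graphs has recently been refuted \cite{note}. Without contraction, and with conservativity as the standard, a simple classification exists. The reason is that one sentence can then carry several independent truth values. To our knowledge, neither direction of the classification was known.

Section 2 introduces the calculus and its reference graphs. Section 3 proves cut-elimination for tame sentences, and Section 4 proves the converse. Section 5 records the limits of the results and two open problems.

\section{Truth, quantifiers, and reference}

\subsection{The calculus}
Let $\mathcal L$ be a countable first-order Tait language with a unary predicate $\T$ and infinitely many closed terms, listed without repetition as $t_0,t_1,\dots$. It has the connectives $\otimes,\parr,\with,\oplus$, the multiplicative quantifiers $\forall,\exists$, and the additive quantifiers $\sqcap,\sqcup$. The additives are optional: Section 3 allows them, and Section 4 does not use them. We write $\ovl A$ for the De Morgan dual of $A$, and we put $A^+=A$ and $A^-=\ovl A$. A sentence is \emph{quantified} if it begins with $\forall$ or $\exists$.

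A \emph{naming} is a partial function $\nu$ from closed terms to sentences. The terms in its domain are \emph{names}. No restriction is placed on $\nu$, so self-reference is allowed. Given $\nu$, the following sentences have a \emph{type} and a family $(A_i)_{i\in I}$ of \emph{components}.
\begin{itemize}
\item Type $\otimes$: $B\otimes C$, with components $B,C$; $\forall xB$, with components $B(t_i/x)$ for $i\in\N$; and $\T v$ for a name $v$, with the single component $\nu(v)$.
\item Type $\with$: $B\with C$, with components $B,C$; and ${\sqcap}xB$, with components $B(t_i/x)$ for $i\in\N$.
\item Types $\parr$ and $\oplus$: the duals of the above, with the dual components.
\end{itemize}
These sentences are \emph{compound}. All other sentences are literals without components.

\begin{dfn}[$\K(\nu)$]
Sequents are countable multisets of sentences, that is, indexed families up to reindexing. Derivations are well-founded trees. The initial sequents are $\vdash\Gamma,L,\ovl L$ for every literal $L$, truth literals included. A compound $A$ is introduced by the rule for its type:
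\[
\dfrac{\vdash\Gamma_i,A_i\quad(\text{all }i\in I)}{\vdash\biguplus_{i\in I}\Gamma_i,A}\;\otimes
\qquad\qquad
\dfrac{\vdash\Gamma,(A_i)_{i\in I}}{\vdash\Gamma,A}\;\parr
\]
\[
\dfrac{\vdash\Gamma,A_i\quad(\text{all }i\in I)}{\vdash\Gamma,A}\;\with
\qquad\qquad
\dfrac{\vdash\Gamma,A_i\quad(\text{some }i\in I)}{\vdash\Gamma,A}\;\oplus
\]
\end{dfn}

The rules for $\T v$ and $\ovl\T v$ are the na\"ive truth rules. The fragment without $\T$ and without additives is $\IK$. Unless stated otherwise, $\vdash$ means cut-free derivability in $\K(\nu)$. As in \cite{npt}, the cut rule removes countably many sentences at once:
\[
\dfrac{\vdash\Gamma,(B_j)_{j\in J}\qquad\vdash\Delta_j,\ovl{B_j}\quad(\text{all }j\in J)}{\vdash\Gamma,\biguplus_{j\in J}\Delta_j}\;\text{Cut}
\]
It is \emph{binary} when $J$ is a singleton.

Three standard facts will be used freely. Weakening is admissible: add the new sentences to one premise of each $\otimes$ rule or cut, and to all premises of the other rules. The sequent $A,\ovl A$ is derivable, by induction on the length of $A$. Finally, a cut-free derivation of a truth-free sequent is truth-free, and likewise for the additives. Hence cut-elimination implies \emph{conservativity}: every truth-free sequent derivable with Cut is derivable without Cut and without truth rules. In particular, it implies that the empty sequent is not derivable.

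\subsection{Reference graphs}
The \emph{subsentences} of $A$ are obtained from $A$ by passing to a component zero or more times, never passing from a truth literal to its component.

\begin{dfn}
A \emph{graph} $G$ consists of a set $V$ of closed terms and a set of edges $(v,\epsilon,w)\in V\times\{+,-\}\times V$, some of which are \emph{marked}. The \emph{reference graph} $G(\nu)$ has the names as vertices. It has an edge $(v,\epsilon,w)$ when $(\T w)^\epsilon$ is a subsentence of $\nu(v)$. The edge is marked when $(\T w)^\epsilon$ is a subsentence of a quantified subsentence of $\nu(v)$. A naming $\nu$ \emph{realizes} $G$ if its domain is $V$ and all edges and marked edges of $G(\nu)$ are, respectively, edges and marked edges of $G$.
\end{dfn}

Walks are finite and directed. They may be empty, and they may repeat vertices and edges. The sign of a walk is the product of the signs of its edges. A \emph{path} is a walk without repeated vertices.

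\begin{dfn}[Tameness]
We write $v\gg w$ if there is a marked edge $(u,\epsilon,w)$ such that there are walks of both signs from $v$ to $u$. A vertex $v$ is \emph{wild} if there is an infinite sequence $v=v_0\gg v_1\gg\cdots$, repetitions allowed. Otherwise it is \emph{tame}. Given $\nu$, a sentence $A$ is \emph{tame} if every name $w$ such that $\T w$ or $\ovl\T w$ is a subsentence of $A$ is tame in $G(\nu)$.
\end{dfn}

A vertex with a walk to a wild vertex is wild. Hence the tame sentences are closed under components, as well as under duals. A vertex that is tame in $G$ is tame in every subgraph containing it.

Suppose that only finitely many vertices are reachable from $v$. Then $v$ is wild if and only if it reaches a negative closed walk containing a marked edge. Indeed, a repetition in a $\gg$-sequence gives such a walk. Conversely, if $(u,\epsilon,w)$ is a marked edge on such a walk, then going from $w$ to $u$ with and without an extra lap shows that $w\gg w$.

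\begin{exa}
Let
\[
\nu(l)=\ovl\T l,\qquad
\nu(d)=\forall x\exists y\,(P(x,y)\parr(\T d\otimes\T l)),\qquad
\nu(c)=\ovl\T c\parr\forall x\,\ovl\T d.
\]
Here $l$ is the Liar, $d$ refers to itself and to the Liar through quantifiers, and $c$ is a Curry sentence built on $d$. The only instances of $\gg$ are $c\gg d$ and $c\gg l$, so all three names are tame. The exponential Liar $\nu(e)=\exists x\,\ovl\T e$ of \cite{npt} is wild. So are the vertices of Yablo's graph, with marked negative edges from $y_n$ to $y_k$ for $n<k$. The name $m$ with $\nu(m)=\ovl\T m\parr\forall x\,\T m$ is also wild, although its negative loop is unmarked and its marked loop is positive.
\end{exa}

\section{Cut-elimination for tame sentences}

Fix a naming $\nu$. Call $A$ \emph{cuttable} if $\vdash\Gamma,A$ and $\vdash\Delta,\ovl A$ imply $\vdash\Gamma,\Delta$, for all $\Gamma$ and $\Delta$. Clearly $A$ is cuttable if and only if $\ovl A$ is. Call a set $S$ of sentences \emph{closed} if every component of a member of $S$ is in $S$ or is cuttable. We give two criteria for all members of a closed set to be cuttable, and then show that together they cover the tame sentences.

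\subsection{Recursion without quantifiers}

\begin{prop}\label{prop:fin}
If $S$ is closed and contains no quantified sentence, then all members of $S$ are cuttable.
\end{prop}

\begin{proof}
We may assume that $S$ is closed under duals. We work with derivations that may contain binary cuts on cuttable sentences. Such cuts can be removed by induction on the derivation, so no new sequents become derivable.

Let $\#$ be the natural sum of ordinals, which is commutative, associative and strictly monotone. Define the \emph{size} $|\pi|$ of a derivation with immediate subderivations $\rho_i$ as follows:
\begin{itemize}
\item $|\pi|=1$ for an initial sequent;
\item $|\pi|=|\rho_0|\ns|\rho_1|$ for a cut;
\item $|\pi|=s+1$ for the rule $\otimes$, where $s$ is the supremum of the sums $|\rho_{i_1}|\ns\cdots\ns|\rho_{i_r}|$ over finitely many distinct indices;
\item $|\pi|=s+1$ for the other rules, where $s=\sup_i|\rho_i|$.
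\end{itemize}
Immediate subderivations have smaller size, and weakening preserves size. We prove the following claim by induction on $|\pi_0|\ns|\pi_1|$.
\begin{quote}
Let $A$ be in $S$ or cuttable. If $\pi_0$ derives $\Gamma,A$ and $\pi_1$ derives $\Delta,\ovl A$, then $\Gamma,\Delta$ has a derivation of size at most $|\pi_0|\ns|\pi_1|$.
\end{quote}
If $A$ is cuttable, apply a cut. So let $A\in S$. The roles of $\pi_0$ and $\pi_1$ are symmetric.

Suppose $\pi_0$ is an initial sequent. Then either $\Gamma,\Delta$ is initial too, or $\ovl A$ occurs in $\Gamma$ and we weaken $\pi_1$.

Suppose $A$ is not principal in the last rule of $\pi_0$. Apply the induction hypothesis to $\pi_1$ and each premise containing this occurrence of $A$, and then apply the rule again. For $\otimes$ and for a cut there is just one such premise. For a cut the bound follows by associativity. For the other rules the new size is at most $(s\ns|\pi_1|)+1=(s+1)\ns|\pi_1|$, as required.

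It remains to treat the case where $A$ and $\ovl A$ are both principal. We may assume that $A$ has type $\with$ or $\otimes$. For $\with$, apply the induction hypothesis to the premise of $\pi_1$ and the matching premise of $\pi_0$. For $\otimes$, the sentence $A$ has $r\le2$ components, because it is not quantified. Let $\rho_i$ derive $\Gamma_i,A_i$ for $1\le i\le r$, and let $\rho$ derive $\Delta,\ovl{A_1},\dots,\ovl{A_r}$. Remove $A_1,\dots,A_r$ one after the other by the induction hypothesis. At the $j$th step the sum of the two sizes, and hence the size of the result, is at most
\[
|\rho|\ns|\rho_1|\ns\cdots\ns|\rho_j|<|\pi_0|\ns|\pi_1|.\qedhere
\]
\end{proof}

In particular, literals without components are cuttable.

\subsection{Recursion without change of sign}
For a set $X$ of sequents, let
\[
X^\perp=\{\Delta:\ \vdash\Gamma,\Delta\text{ for all }\Gamma\in X\}.
\]
A \emph{fact} is a set $X$ with $X=X^{\perp\perp}$. Every $X^\perp$ is a fact, and intersections of facts are facts. We identify a sentence with its one-element sequent and put $\der A=\{A\}^\perp$. Thus $A$ is cuttable if and only if $\der A\subseteq\der{\ovl A}^\perp$.

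For a compound $A$ and facts $(X_i)_{i\in I}$, define
\[
O_A(X_i)_i=
\begin{cases}
\{\biguplus_i\Gamma_i:\Gamma_i\in X_i\text{ for all }i\}^{\perp\perp}&\text{for type }\otimes,\\
\bigcap_iX_i&\text{for type }\with,\\
\bigl(O_{\ovl A}(X_i^\perp)_i\bigr)^\perp&\text{for types }\parr,\oplus.
\end{cases}
\]
These operations are monotone, and for all four types
\begin{equation}\label{eq:dm}
O_{\ovl A}(X_i^\perp)_i=\bigl(O_A(X_i)_i\bigr)^\perp.
\end{equation}

\begin{dfn}
A \emph{valuation} is a family of facts $(X_A)_{A\in U}$, where $U$ is a set of sentences closed under duals, such that:
\begin{enumerate}
\item[(V1)] for each $A\in U$, either $X_A=\der A$, or $A$ is compound, its components are in $U$, and $X_A=O_A(X_{A_i})_i$;
\item[(V2)] if $L\in U$ and $L,\ovl L$ is an initial sequent, then $\ovl L\in X_L$ and $X_{\ovl L}^\perp\subseteq X_L$.
\end{enumerate}
\end{dfn}

Note that (V2) holds whenever $X_L=\der L$ and $X_{\ovl L}=\der{\ovl L}$, because $\ovl L\in\der L$ and $L\in\der{\ovl L}$.

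\begin{lemma}\label{lem:sound}
Let $(X_A)_{A\in U}$ be a valuation. If $\vdash\Gamma,(B_j)_{j\in J}$, with $B_j\in U$ and $\Delta_j\in X_{B_j}^\perp$ for all $j$, then $\vdash\Gamma,\biguplus_j\Delta_j$. In particular, $\der A\subseteq X_A$ for all $A\in U$.
\end{lemma}

\begin{proof}
We use induction on the derivation. The sentences in $\Gamma$ are arbitrary.

Consider an initial sequent. If both active literals are in $\Gamma$, the conclusion is initial. If they are $B_j$ and a member of $\Gamma$, then $\vdash\ovl{B_j},\Delta_j$ by (V2). If they are $B_j$ and $B_k$, then $\Delta_k\in X_{B_j}$ by (V2), so $\vdash\Delta_j,\Delta_k$. In the last two cases we finish by weakening.

If the principal sentence is in $\Gamma$, apply the induction hypothesis to the premises and then the rule again. For the rule $\otimes$ the premises partition $J$, so each $\Delta_j$ is used once.

Now let $A=B_k$ be principal, and put $\Lambda=\Gamma,\biguplus_{j\ne k}\Delta_j$. It suffices to show that $\Lambda\in X_A$. If $X_A=\der A$, count $A$ as a member of $\Gamma$ and use the previous case. Otherwise $X_A=O_A(X_{A_i})_i$, and we apply the induction hypothesis with the components of $A$ among the sentences to be replaced.
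\begin{itemize}
\item For $\otimes$, the premises split $\Lambda$ into parts $\Lambda_i\in X_{A_i}^{\perp\perp}=X_{A_i}$.
\item For $\parr$, we get $\vdash\Lambda,\biguplus_i\Pi_i$ for every choice of $\Pi_i\in X_{A_i}^\perp$.
\item For $\with$, we get $\Lambda\in X_{A_i}$ for all $i$.
\item For $\oplus$, we get $\Lambda\in X_{A_i}\subseteq(\bigcap_{i'}X_{A_{i'}}^\perp)^\perp$ for some $i$.
\end{itemize}
In each case $\Lambda\in X_A$.
\end{proof}

\begin{cor}\label{cor:multi}
A derivation in which all cut formulas are cuttable can be replaced by a cut-free derivation of the same sequent.
\end{cor}

\begin{proof}
Let $U$ be the set of cuttable sentences, and put $X_A=\der A$. This is a valuation with $\der{\ovl A}\subseteq X_A^\perp$. By Lemma \ref{lem:sound}, every instance of Cut on members of $U$ is admissible. Now use induction on the derivation.
\end{proof}

\begin{prop}\label{prop:pos}
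If $S$ is closed and contains no pair $B,\ovl B$, then all members of $S$ are cuttable.
\end{prop}

\begin{proof}
Discard the cuttable members of $S$. The remaining set is closed and consists of compound sentences. Let $C$ consist of the cuttable components of members of $S$ and their duals. Then $S$, $\ovl S$ and $C$ are pairwise disjoint. Let $U$ be their union.

A \emph{candidate} for $A$ is a fact $X$ with $\ovl A\in X\subseteq\der A$. The candidates for $A$ form a complete lattice, since they are closed under nonempty intersections and $\der A$ is the largest. If $X$ is a candidate for $A$, then $X^\perp$ is a candidate for $\ovl A$.

We check that if each $X_i$ is a candidate for $A_i$, then $O_A(X_i)_i$ is a candidate for $A$. By \eqref{eq:dm} it suffices to consider two types. For $\otimes$, let $Y=\{\biguplus_i\Gamma_i:\Gamma_i\in X_i\}$. The rule $\otimes$ gives $Y\subseteq\der A$, so $Y^{\perp\perp}\subseteq\der A$. Since $(\ovl{A_i})_i\in Y$, the rule $\parr$ gives $\vdash\Delta,\ovl A$ for all $\Delta\in Y^\perp$. So $\ovl A\in Y^{\perp\perp}$. For $\with$, the rule $\with$ gives $\bigcap_iX_i\subseteq\der A$. Every $\Delta\in X_i^\perp$ satisfies $\vdash\Delta,\ovl{A_i}$, hence $\vdash\Delta,\ovl A$ by the rule $\oplus$. So $\ovl A\in X_i$ for each $i$.

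For $A\in C$ put $X_A=\der A$. This is a candidate, and $X_{\ovl A}=X_A^\perp$ because $A$ is cuttable. The components of members of $S$ lie in $S\cup C$. Hence the assignments $X_A\mapsto O_A(X_{A_i})_i$, for $A\in S$, define a monotone map on the product of the lattices of candidates. By the Knaster--Tarski theorem it has a fixed point $(X_A)_{A\in S}$.

Put $X_{\ovl A}=X_A^\perp$ for $A\in S$. Now $X_{\ovl A}=X_A^\perp$ throughout $U$, and every $X_A$ is a candidate. This gives (V2), and (V1) for $\ovl S$ follows from \eqref{eq:dm}. By Lemma \ref{lem:sound}, for $A\in S$ we have
\[
\der A\subseteq X_A=X_{\ovl A}^\perp\subseteq\der{\ovl A}^\perp.\qedhere
\]
\end{proof}

\subsection{Eliminating tame cuts}

\begin{thm}\label{thm:main}
For every naming $\nu$, every tame sentence is cuttable. Hence a derivation in $\K(\nu)+\mathrm{Cut}$ whose cut formulas are tame can be replaced by a cut-free derivation of the same sequent.
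\end{thm}

\begin{proof}
Call a sentence \emph{bad} if it is tame and not cuttable. Write $A\rightsquigarrow B$ if there is a finite chain of bad sentences from $A$ to $B$, each a component of the preceding one. We allow the one-element chain. Note that $A\rightsquigarrow B$ if and only if $\ovl A\rightsquigarrow\ovl B$.

If $A$ is bad, the set $\{B:A\rightsquigarrow B\}$ is closed and contains $A$. Propositions \ref{prop:fin} and \ref{prop:pos} give:
\begin{enumerate}
\item[(a)] $A\rightsquigarrow Q$ for some quantified $Q$;
\item[(b)] $A\rightsquigarrow B$ and $A\rightsquigarrow\ovl B$ for some $B$.
\end{enumerate}
By (b), every bad sentence has a bad component. Descending through bad components until we meet a literal, we obtain:
\begin{enumerate}
\item[(c)] $A\rightsquigarrow(\T w)^\epsilon$ for some name $w$ such that $(\T w)^\epsilon$ is a subsentence of $A$.
\end{enumerate}
Moreover, a chain from $(\T v)^\delta$ to $(\T w)^{\delta'}$ gives a walk of sign $\delta\delta'$ from $v$ to $w$ in $G(\nu)$. To see this, split the chain at its truth literals; each piece gives an edge.

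Let $W$ be the set of names $v$ such that $\T v$ is bad, and let $v\in W$. By (b) and (c) there is $z\in W$ with $\T v\rightsquigarrow\T z$ and $\T v\rightsquigarrow\ovl\T z$. So there are walks of both signs from $v$ to $z$. By (a), $\T z\rightsquigarrow Q$ for a quantified $Q$. Let $(\T u)^\delta$ be the last truth literal on a witnessing chain. There is a walk from $z$ to $u$, and $Q^\delta$ is a subsentence of $\nu(u)$. By (c), $Q$ has a subsentence $(\T w)^\epsilon$ with $w\in W$. So $(u,\delta\epsilon,w)$ is a marked edge, and $v\gg w$.

Thus every member of $W$ begins an infinite $\gg$-sequence. Since members of $W$ are tame, $W$ is empty. By (c) there are no bad sentences. The second claim follows from Corollary \ref{cor:multi}.
\end{proof}

\subsection{Three theories of truth}
The next result applies to any naming, including one in which every sentence has a name. Restriction (3) follows the approach of \cite{sh16,nicolai}, but it keeps the initial sequents for tame truth ascriptions such as the Liar. Its proof adapts Kripke's iteration \cite{kripke}.

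\begin{thm}\label{thm:three}
Impose any one of the following restrictions on $\K(\nu)+\mathrm{Cut}$:
\begin{enumerate}
\item cut formulas must be tame;
\item the truth rules apply only to tame names;
\item the active literals of initial sequents must be tame.
\end{enumerate}
The resulting calculus enjoys cut-elimination. Hence it is conservative and consistent.
\end{thm}

\begin{proof}
Case (1) is Theorem \ref{thm:main}. In case (2) the calculus is $\K(\nu')+\mathrm{Cut}$, where $\nu'$ is the restriction of $\nu$ to the tame names. All vertices of $G(\nu')$ are tame, so Theorem \ref{thm:main} applies to every cut.

In case (3), read $\vdash$ as cut-free derivability in the restricted calculus. The proofs of Proposition \ref{prop:fin}, Lemma \ref{lem:sound} and Corollary \ref{cor:multi} are unchanged. The proof of Proposition \ref{prop:pos} needs $\vdash A,\ovl A$ only for $A\in U$, so it still works for sets of tame sentences. Hence tame sentences are still cuttable.

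Put $X_A^\alpha=\der A$ for tame $A$ and every ordinal $\alpha$. The other sentences are compound, and for them we put
\[
X_A^0=\emptyset^{\perp\perp},\qquad
X_A^{\alpha+1}=O_A(X_{A_i}^\alpha)_i,\qquad
X_A^\lambda=\Bigl(\bigcup_{\alpha<\lambda}X_A^\alpha\Bigr)^{\perp\perp}\quad(\lambda\text{ a limit}).
\]
Since $\emptyset^{\perp\perp}$ is the least fact and each $O_A$ is monotone, the sequence increases. It stabilizes at a family $(X_A)_A$, which is a valuation because (V2) now concerns only tame literals.

We claim that $X_A^\alpha\subseteq(X_{\ovl A}^\alpha)^\perp$ for all $A$ and $\alpha$. For tame $A$ this is cuttability. For the other sentences it is trivial at $0$, and it passes to successors by monotonicity and \eqref{eq:dm}. At a limit $\lambda$, we have $X_A^\alpha\subseteq(X_{\ovl A}^\beta)^\perp$ for all $\alpha,\beta<\lambda$, since the sequence increases. Hence $X_A^\lambda\subseteq(X_{\ovl A}^\lambda)^\perp$.

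By Lemma \ref{lem:sound}, $\der A\subseteq X_A\subseteq X_{\ovl A}^\perp\subseteq\der{\ovl A}^\perp$. So every sentence is cuttable, and Corollary \ref{cor:multi} applies.
\end{proof}

\section{Wild names and the failure of cut-elimination}

From now on we assume that $\mathcal L$ has a binary predicate $P$. This section proves the following converse of Theorem \ref{thm:main}.

\begin{prop}\label{prop:wild}
Let $v$ be a wild vertex of a graph $G$. There are a naming $\nu$ realizing $G$ and a truth-free sequent, both without additives, such that the sequent is not derivable in $\IK$ but is derivable in $\K(\nu)$ with binary cuts on $\T v$ and on truth-free sentences.
\end{prop}

The difficulty is that $G$ may have too few edges to carry a known paradox. For the graph of $m$ in Section 2, a single sentence must hold a truth value before and after it is negated. For an infinite graph with two edges leaving each vertex, a single sentence must give access to infinitely many truth values. We solve both problems with a truth-free theory that lets us store several sentences in one and retrieve them separately.

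\subsection{A consistent truth-free theory}
Fix an injection $F\mapsto i_F$ from the finite subsets of $\N$ to $\N$. Write $[F]$ for the atom $P(t_0,t_{i_F})$, and $[a]$ for $[\{a\}]$. To \emph{postulate} a finite nonempty sequent is to put the $\parr$ of its members into a set of sentences. Let $\Theta_0$ postulate the following, for all $a\in\N$ and all finite $F,F'\subseteq\N$:
\begin{enumerate}
\item[(A1)] $[a],[a]$;
\item[(A2)] $\ovl{[F]}\otimes\ovl{[F']},\ [F\cup F']$, provided $F\cap F'=\emptyset$;
\item[(A3)] $\ovl{[F]},\dots,\ovl{[F]}$, with $|F|+1$ copies.
\end{enumerate}
Given a function $f$ from $\N^2$ to finite subsets of $\N$, let $\Theta_f$ extend $\Theta_0$ by postulating, for all $n$ and $i$:
\begin{enumerate}
\item[(A4)] $P(t_{n+1},t_i),\ovl{[f(n,i)]}$ \quad and \quad $\ovl P(t_{n+1},t_i),[f(n,i)]$.
\end{enumerate}
For a set $\Sigma$ of sentences, let $\ovl\Sigma^\infty$ be the sequent with infinitely many copies of $\ovl A$ for each $A\in\Sigma$.

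The next proof interprets negation as the blocker of a family of sets \cite{ef}, and tensor as disjoint occurrence \cite{bk}.

\begin{lemma}\label{lem:model}
For every $f$, the sequent $\ovl{\Theta_f}^\infty$ is not derivable in $\IK$.
\end{lemma}

\begin{proof}
For an upward closed family $\mathcal X$ of subsets of $\N$, let $\mathcal X^*=\{s:\N\setminus s\notin\mathcal X\}$. This is the family of sets that meet every member of $\mathcal X$, and $\mathcal X^{**}=\mathcal X$.

We assign such a family $\val A$ to each sentence of $\IK$, with $\val{\ovl A}=\val A^*$. Let $\val{[F]}$ consist of the sets meeting $F$, so that $\val{\ovl{[F]}}$ consists of the supersets of $F$. Let $\val{P(t_{n+1},t_i)}=\val{[f(n,i)]}$. The values of the other atoms are arbitrary. For $A$ of type $\otimes$, let $s\in\val A$ if and only if $s$ includes pairwise disjoint sets $s_i\in\val{A_i}$, $i\in I$.

A \emph{packing} for a sequent $(B_j)_j$ is a family of pairwise disjoint sets $s_j\in\val{\ovl{B_j}}$. We show by induction that derivable sequents have no packing. This is clear for initial sequents. A packing for the conclusion of a $\parr$ rule gives one for its premise. Finally, suppose we have a packing for the conclusion $\biguplus_i\Gamma_i,A$ of a $\otimes$ rule. Let $r_i$ be the union of the sets assigned to $\Gamma_i$. The $i$th premise has no packing, so $\N\setminus r_i\notin\val{\ovl{A_i}}$, that is, $r_i\in\val{A_i}$. Hence $\bigcup_ir_i\in\val A$. But this set is disjoint from the member of $\val{\ovl A}$ assigned to $A$, a contradiction.

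None of (A1)--(A4) has a packing. In (A1), (A2) and (A4) the two sentences have dual values; for (A2) this uses $F\cap F'=\emptyset$. For (A3), there are no $|F|+1$ pairwise disjoint sets that all meet $F$. So every $A\in\Theta_f$ has $\val{\ovl A}=\emptyset$, and therefore $\emptyset\in\val A$. Assigning the empty set to every member of $\ovl{\Theta_f}^\infty$ gives a packing.
\end{proof}

\subsection{Realizing the graph}
Fix $G$ and a wild vertex $v$. We first extract a subgraph in which each vertex has only finitely many tasks.

\begin{lemma}\label{lem:frame}
There is a nonempty $M\subseteq\N$ with a transitive relation $\lhd$, in which every element has a successor, together with the following data. For each $n\in M$ there are vertices $v_n,u_n,w_n$, walks $p_n^+,p_n^-$ of the indicated signs from $v_n$ to $u_n$, and a marked edge $(u_n,\epsilon_n,w_n)$. All these lie in a subgraph $H$ such that:
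\begin{enumerate}
\item $H$ has a path from $v$ to each $u_n$, and from $w_n$ to $v_k$ whenever $n\lhd k$;
\item every vertex of $H$ has a finite, nonzero number of outgoing edges in $H$, and finitely many occurrences in total on the walks $p_n^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $v=v_0\gg v_1\gg\cdots$, witnessed by walks $p_n^\pm$ from $v_n$ to $u_n$ and marked edges $(u_n,\epsilon_n,v_{n+1})$. Suppose first that no vertex lies both on one of $p_n^\pm$ and on one of $p_m^\pm$ with $m\ge n+2$. Then take $M=\N$ with its strict order, put $w_n=v_{n+1}$, and let $H$ be the union of the walks and the marked edges. Both conditions hold, since every walk contains a path with the same endpoints.

Otherwise let $z$ be such a vertex. There is a walk from $v_{n+2}$ to $z$, and one from $z$ to $v_{n+1}$. Continuing along $p_{n+1}^+$ or $p_{n+1}^-$, we get walks of both signs from $v_{n+2}$ to $u_{n+1}$. The marked edge from $u_{n+1}$ returns to $v_{n+2}$. Take $M=\{0\}$ with $0\lhd0$, and use these two walks and this edge as its data. Let $H$ consist of them and a walk from $v$ to their starting point. Then $H$ is finite and both conditions hold.
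\end{proof}

Give each vertex $z$ of $H$ a finite nonempty set $S_z\subseteq\N$ of \emph{slots}, with distinct vertices receiving disjoint sets. There is one \emph{link} slot for each edge of $H$ leaving $z$, and one \emph{relay} slot for each occurrence of $z$ on one of the walks $p_n^\pm$. Each slot $a$ will have a \emph{content} $C_a$. With any bracketing of the finite tensor, we put
\[
\nu(z)=\bigotimes_{a\in S_z}\bigl([a]\parr C_a\bigr).
\]
Vertices outside $H$ name $[\emptyset]$. For $n\in M$ let
\[
X_n=(\T w_n)^{\epsilon_n},\qquad
Z_n=\forall x\,\bigl(P(t_{n+1},x)\parr X_n\bigr),\qquad
Y_n=\forall y\,Z_n,
\]
where the quantifier $\forall y$ is vacuous. The contents are as follows.
\begin{itemize}
\item The link slot of an edge $(z,\epsilon,z')$ has content $(\T z')^\epsilon$.
\item The last relay slot of each walk $p_n^\pm$, which belongs to $u_n$, has content $Y_n$.
\item Let $a\in S_z$ be any other relay slot of a walk. Let $(z,\epsilon,z')$ be the next edge of that walk and $b\in S_{z'}$ its next relay slot. Then
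\[
C_a=(R_b\otimes\cdots\otimes R_b)^\epsilon,\qquad R_b=[S_{z'}\setminus\{b\}]\parr\T z',
\]
with $|S_{z'}|+1$ factors.
\end{itemize}
Every truth literal in $\nu(z)$ corresponds to an edge of $H$ leaving $z$. The only ones under a quantifier are the $X_n$, and they correspond to marked edges. So $\nu$ realizes $G$.

\subsection{Retrieving the contents}
Write $\Sigma\Vdash\Gamma$ if $\ovl\Sigma^\infty,\Gamma$ is derivable in $\K(\nu)$ with binary cuts on $\T v$ and on truth-free sentences. We say that $\Sigma$ is \emph{refuted} if this holds with $\Gamma$ empty.

A countable union of copies of $\ovl\Sigma^\infty$ is again $\ovl\Sigma^\infty$. Hence $\Sigma\Vdash{}$ is closed under the rules of $\K(\nu)$, weakening, and the permitted cuts. It is monotone in $\Sigma$, and it holds of every member of $\Sigma$ and every sequent postulated in $\Sigma$.

Below, $\Sigma$ always includes $\Theta_0$. A $\parr$ rule and a cut with (A2) give the first rule that follows, and $|F|+1$ cuts with (A3) give the second.
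\begin{itemize}
\item \emph{Merging.} If $F\cap F'=\emptyset$ and $\Sigma\Vdash\Gamma,[F],[F']$, then $\Sigma\Vdash\Gamma,[F\cup F']$.
\item \emph{Pigeonhole.} If $\Sigma\Vdash\Gamma,[F]$, then $\Sigma\Vdash\Gamma,\dots,\Gamma$, with $|F|+1$ copies of $\Gamma$.
\end{itemize}

\begin{dfn}
Let $F_+,F_-$ be disjoint finite sets. A sentence $X$ \emph{displays} $C$ with \emph{keys} $(F_+,F_-)$ if, for all $\Sigma\supseteq\Theta_0$, all $\Gamma$ and both signs $\delta$,
\[
\Sigma\Vdash\Gamma,C^\delta\quad\text{implies}\quad\Sigma\Vdash\Gamma,X^\delta,[F_\delta].
\]
\end{dfn}

In that case $\ovl X$ displays $\ovl C$ with keys $(F_-,F_+)$.

\begin{lemma}\label{lem:display}
\hfill
\begin{enumerate}
\item If $a\in S_z$, then $\T z$ displays $C_a$ with keys $(S_z\setminus\{a\},\{a\})$.
\item If $H$ has a path of sign $\tau$ from $z$ to $z'$ and $a\in S_{z'}$, then $\T z$ displays $C_a^\tau$, with keys consisting of slots of vertices on the path.
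\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\Sigma\Vdash\Gamma,C_a$, then $\Sigma\Vdash\Gamma,[a]\parr C_a$ by weakening and $\parr$. For each other $b\in S_z$, (A1) likewise gives $\Sigma\Vdash[b],[b]\parr C_b$. The rules for $\otimes$ and $\T$, followed by Merging, give $\Sigma\Vdash\Gamma,\T z,[S_z\setminus\{a\}]$. If $a$ is the only slot, weakening replaces Merging.

If $\Sigma\Vdash\Gamma,\ovl{C_a}$, a $\otimes$ rule with the initial sequent $\ovl{[a]},[a]$ gives $\Sigma\Vdash\Gamma,\ovl{[a]}\otimes\ovl{C_a},[a]$. Weakening and the rules for $\parr$ and $\ovl\T$ give $\Sigma\Vdash\Gamma,\ovl\T z,[a]$.

(2) We use induction on the path. The empty path is covered by (1). Otherwise let $b$ be the link slot of its first edge $(z,\epsilon,z'')$. By the induction hypothesis, $C_b=(\T z'')^\epsilon$ displays $C_a^\tau$, with keys consisting of slots of later vertices. By (1), $\T z$ displays $C_b$ with keys included in $S_z$. Compose the two implications and use Merging. The keys are disjoint because the path does not return to $z$.
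\end{proof}

Paths through link slots introduce keys, and a vertex cannot be used twice because its keys would overlap. The next lemma removes the keys, which allows the relay slots to follow arbitrary walks.

\begin{lemma}\label{lem:test}
Let $X$ display $C$ with keys $(F_+,F_-)$. Let $D$ be an atom such that $\Sigma\Vdash D,\ovl{[F_+]}$ and $\Sigma\Vdash\ovl D,[F_+]$, and put $R=D\parr X$.
\begin{enumerate}
\item If $\Sigma\Vdash C$, then $\Sigma\Vdash R$.
\item If $\Sigma\Vdash\ovl C$, then $\Sigma\Vdash\ovl R,\dots,\ovl R$, with $|F_+\cup F_-|+1$ copies.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $\Sigma\Vdash X,[F_+]$. Cut on $[F_+]$ and apply $\parr$. In (2) we have $\Sigma\Vdash\ovl X,[F_-]$, so $\Sigma\Vdash\ovl D\otimes\ovl X,[F_+],[F_-]$. Apply Merging and Pigeonhole.
\end{proof}

Let $a,b$ be consecutive relay slots of a walk, joined by an edge $(z,\epsilon,z')$. Apply Lemmas \ref{lem:display}(1) and \ref{lem:test} with $D=[S_{z'}\setminus\{b\}]$, followed by $\otimes$ rules or $\parr$ rules. We find that $\Sigma\Vdash C_b^\delta$ implies $\Sigma\Vdash C_a^{\epsilon\delta}$. Let $c(k,\sigma)\in S_{v_k}$ be the first relay slot of $p_k^\sigma$. Going back along this walk, we obtain for both signs $\delta$:
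\begin{equation}\label{eq:relay}
\Sigma\Vdash Y_k^\delta\quad\text{implies}\quad\Sigma\Vdash C_{c(k,\sigma)}^{\sigma\delta}.
\end{equation}

\subsection{The paradox}
The sentences $Y_n$ will behave like Yablo's sentences \cite{yablo}, or like the Liar if $M$ is a singleton. The two cases are treated together, since Yablo's argument needs only a transitive relation in which every element has a successor \cite{ketland}.

\begin{proof}[Proof of Proposition \ref{prop:wild}]
For $n\lhd k$, choose a path in $H$ from $w_n$ to $v_k$, and let $\tau$ be its sign. Put $\sigma=-\epsilon_n\tau$ and $C_{nk}=C_{c(k,\sigma)}^{\epsilon_n\tau}$. By Lemma \ref{lem:display}(2), $X_n$ displays $C_{nk}$, with keys $(F_+^{nk},F_-^{nk})$, say. By \eqref{eq:relay},
\begin{equation}\label{eq:neg}
\Sigma\Vdash Y_k^\delta\quad\text{implies}\quad\Sigma\Vdash C_{nk}^{-\delta}.
\end{equation}
For each $n\in M$, choose a surjection $g_n$ from $\N$ onto $\{k:n\lhd k\}$, and put $f(n,i)=F_+^{n\,g_n(i)}$. For $n\notin M$ put $f(n,i)=\emptyset$. There is no circularity here, since neither $\nu$ nor the keys depend on $f$.

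By (A4), if $\Sigma\supseteq\Theta_f$, then Lemma \ref{lem:test} applies to the $i$th component $P(t_{n+1},t_i)\parr X_n$ of $Z_n$, with $C=C_{n\,g_n(i)}$. For all $\Sigma\supseteq\Theta_f$ and $n\in M$ we claim:
\begin{enumerate}
\item[(Y1)] if $\Sigma\Vdash\ovl{Y_k}$ for all $k$ with $n\lhd k$, then $\Sigma\Vdash Y_n$;
\item[(Y2)] if $\Sigma\Vdash Y_k$ for some $k$ with $n\lhd k$, then $\Sigma\Vdash\ovl{Y_n}$;
\item[(Y3)] $\Sigma\cup\{Z_n\}\Vdash Y_n$, and if $\Sigma\cup\{Z_n\}$ is refuted, then $\Sigma\Vdash\ovl{Y_n}$;
\item[(Y4)] if $\Sigma\Vdash Y_n$ and $\Sigma\Vdash\ovl{Y_n}$, then $\Sigma$ is refuted.
\end{enumerate}

For (Y1), \eqref{eq:neg} and Lemma \ref{lem:test}(1) give every component of $Z_n$. Apply the rule for $\forall$ twice.

For (Y2), \eqref{eq:neg} and Lemma \ref{lem:test}(2) give a sequent consisting of finitely many copies of one component of $\ovl{Z_n}$. Weakening and the rule for $\exists$ turn each copy into $\ovl{Z_n}$. Weakening and the rule for the vacuous $\exists y$ then give $\ovl{Y_n}$.

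The two parts of (Y3) are the rules for the vacuous $\forall y$ and $\exists y$.

For (Y4), recall that $Y_n$ is the content of a slot of $u_n$ and that $H$ has a path from $v$ to $u_n$. So $\T v$ displays $Y_n$ or $\ovl{Y_n}$, with some keys $(F_+,F_-)$. Hence $\Sigma\Vdash\T v,[F_+]$ and $\Sigma\Vdash\ovl\T v,[F_-]$. A cut on $\T v$, Merging and Pigeonhole give the empty sequent.

Now fix $n\in M$ and let $\Sigma=\Theta_f\cup\{Z_n\}$. If $n\lhd k$, then $\Sigma\cup\{Z_k\}$ yields $Y_n$ and $Y_k$ by (Y3), and so $\ovl{Y_n}$ by (Y2). It is therefore refuted, by (Y4). So (Y3) gives $\Sigma\Vdash\ovl{Y_k}$ whenever $n\lhd k$. Pick one such $k$. By transitivity and (Y1), $\Sigma\Vdash Y_k$, so $\Sigma$ is refuted. By (Y3), $\Theta_f\Vdash\ovl{Y_n}$.

This holds for all $n\in M$. By (Y1) and (Y4), $\Theta_f$ is refuted. So $\ovl{\Theta_f}^\infty$ is derivable with the permitted cuts, while by Lemma \ref{lem:model} it is not derivable in $\IK$.
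\end{proof}

We can now state the classification.

\begin{thm}\label{thm:exact}
Let $G$ be a graph, finite or infinite. A vertex $v$ is tame if and only if $\T v$ is cuttable in $\K(\nu)$ for every $\nu$ realizing $G$. Moreover, the following are equivalent:
\begin{enumerate}
\item all vertices of $G$ are tame;
\item $\K(\nu)+\mathrm{Cut}$ enjoys cut-elimination for every $\nu$ realizing $G$;
\item $\K(\nu)+\mathrm{Cut}$ is conservative for every $\nu$ realizing $G$.
\end{enumerate}
The same holds in the language without additives.
\end{thm}

\begin{proof}
If $v$ is tame in $G$ and $\nu$ realizes $G$, then $v$ is tame in $G(\nu)$. So Theorem \ref{thm:main} gives one direction of the first claim, as well as the implication from (1) to (2). We noted in Section 2 that (2) implies (3).

Let $v$ be wild, and take the naming and the sequent of Proposition \ref{prop:wild}. They show that (3) fails. Truth-free sentences are tame, hence cuttable. If $\T v$ were cuttable too, Corollary \ref{cor:multi} would give a cut-free derivation of the sequent. This derivation would be in $\IK$, a contradiction.
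\end{proof}

\begin{remark}
If $G=G(\nu_0)$ for some naming $\nu_0$, the counterexample can be given exactly the same reference graph. Add to each vertex $z$ of $H$ one more slot, with content $\nu_0(z)$, and keep $\nu_0$ outside $H$. The proof never uses the contents of the additional slots.
\end{remark}

\section{Concluding remarks and future work}

Multiplicative quantifiers are compatible with a large amount of self-reference. As far as the reference graph can tell, cut-elimination fails exactly when one can go on forever reaching a multiplicative quantifier with both signs. Section 3 uses only types, components and the well-foundedness of the subsentence relation. It therefore applies unchanged to propositional languages whose connectives and sequents have size at most any fixed infinite cardinal, reading ``quantified'' as ``multiplicative with infinitely many components''.

Our classification is exact for graphs. It does not say that every individual wild sentence fails to be cuttable. It also concerns conservativity, which cannot be replaced by bare consistency. To see this, take vertices $v_0,v_1,\dots$ with marked edges of both signs from $v_n$ to $v_{n+1}$. All of them are wild. Given a realization, read the language classically and fix the truth values of the atoms without components. The value of $\nu(v_n)$ then depends only on that of $\T v_{n+1}$. By K\"onig's lemma, some assignment gives $\T v_n$ and $\nu(v_n)$ the same value for all $n$. All rules, including Cut, are classically sound for it, so the empty sequent is not derivable.

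\begin{op}
For which graphs is every realization consistent?
\end{op}

Finally, Proposition \ref{prop:pos} rests on a fixed-point theorem and, unlike Proposition \ref{prop:fin}, gives no bound on the resulting derivation.

\begin{op}
What are the optimal ordinal bounds for the elimination of tame cuts?
\end{op}

\end{document}
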